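# Sharp $L^p$ bounds for wave operators with scaling-critical electromagnetic potentials in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension $d\ge2$, the exponents $1<p<\infty$ for which the wave operators of $(-i\nabla+A(\theta)/r)^2+a(\theta)/r^2$ are bounded on $L^p(\mathbb R^d)$. We assume only the Hardy positivity condition and finite smoothness. For $d=2,3$ it suffices that $A$ is Lipschitz and $a$ is bounded. In high dimensions, our smoothness assumption is optimal to within half a derivative. For $A=0$ we also bound the eigenfunction-matching intertwiners of Fanelli, Su, Wang, Zhang and Zheng, with suitably chosen bases and without any symmetry of $a$.

## 1. Introduction

Let $d\ge2$, $n=d-1$, $S=\mathbb S^{d-1}$ and $\kappa=(d-2)/2$. Points of $\mathbb R^d$ are written $r\theta$. Let $\Lambda^s$ denote $W^{s,\infty}$ if $s\ge0$ is an integer, and the Hölder space $C^s$ otherwise.

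Throughout, $k\ge1$ is a real number, $A$ is a real tangent vector field on $S$, $a$ is a real function, and
$$A\in\Lambda^k,\qquad a\in\Lambda^{k-1},\qquad L_{A,a}:=(-i\nabla_S+A)^2+a\ge-\kappa^2. \tag{H}$$
Let $\mathcal L=\mathcal L_{A,a}$ be the Friedrichs extension of $(-i\nabla+A/r)^2+a/r^2$ from $C_c^\infty(\mathbb R^d\setminus0)$. Put
$$\nu=(L_{A,a}+\kappa^2)^{1/2},\qquad \mu=(-\Delta_S+\kappa^2)^{1/2},\qquad \sigma(p)=(d-1)\Big|\frac1p-\frac12\Big|.$$
Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\nu$, and let $(\phi_\alpha)$ be a corresponding orthonormal eigenbasis. The $\phi_\alpha$ are bounded, by elliptic regularity.

The Hankel transform of order $x\ge0$ is
$$\mathcal H_xf(r)=\int_0^\infty(r\rho)^{-\kappa}J_x(r\rho)f(\rho)\rho^{d-1}d\rho .$$
Define $\mathcal H_\nu\sum f_\alpha\phi_\alpha=\sum(\mathcal H_{\nu_\alpha}f_\alpha)\phi_\alpha$, and define $\mathcal H_\mu$ likewise. These are unitary involutions, and $\mathcal L=\mathcal H_\nu r^2\mathcal H_\nu$. Hence each unitary operator
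$$W_t=\mathcal H_\nu\,e^{it\nu}e^{-it\mu}\,\mathcal H_\mu\qquad(t\in\mathbb R)$$
satisfies $\mathcal LW_t=W_t(-\Delta)$. The Møller wave operators are $\Omega_\pm=W_{\pm\pi/2}$ (see §2).

### Previous results

- Miao, Su and Zheng [MSZ] proved $L^p$ bounds for $A=0$ and constant $a$.

- Fanelli, Su, Wang, Zhang and Zheng [FSWZZ] take an ordered orthonormal eigenbasis $(e_\alpha)$ of $\omega=(L_{A,0}+\kappa^2)^{1/2}$. They intertwine $\mathcal L_{A,0}$ with $\mathcal L_{A,a}$ by
$$W\sum f_\alpha e_\alpha=\sum(\mathcal H_{\nu_\alpha}\mathcal H_{\omega_\alpha}f_\alpha)\phi_\alpha. \tag{1}$$
Their main theorem bounds $W$ on $L^p$ under hypotheses on eigenvalue clusters, on multipliers for $(e_\alpha)$, and on the quotients $\phi_\alpha/e_\alpha$. For $d=2$ they obtain a result for Lipschitz $A,a$, with a symmetry condition on $a$ if the flux lies in $\frac12\mathbb Z$. For $d\ge3$ they recover constant $a$ and conjecture a result for zonal potentials.

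- D'Ancona, Gao and Zhang [DGZ] bound $\Omega_\pm$ on $L^p(\mathbb R^2)$, $1<p<\infty$, for $A\in C^1$, $a\in W^{3,\infty}$ and flux outside $\frac12\mathbb Z$. They also obtain sharp weighted and endpoint results for the Aharonov–Bohm field.

I know of no earlier unconditional $L^p$ bound for these operators with $d\ge3$ and either a magnetic field or a nonconstant $a$.

### New results

**Theorem 1.** Assume (H), and let $1<p<\infty$ with $\sigma(p)<k$. The following are equivalent.

1. $d/p>\kappa-\nu_1$.
2. Every $W_t$, and in particular $\Omega_\pm$, is bounded on $L^p(\mathbb R^d)$, with norm at most $C(1+|t|)^N$ for some $C,N$.
3. Some unitary operator $W$ with $\mathcal LW=W(-\Delta)$ is bounded on $L^p(\mathbb R^d)$.

The condition $\sigma(p)<k$ is automatic if $k\ge(d-1)/2$. So for $d=2,3$ the theorem is complete for all $A\in W^{1,\infty}$ and $a\in L^\infty$. In the plane this removes the flux and symmetry restrictions of [FSWZZ, DGZ], together with all smoothness of $a$.

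Duality and composition give the following.

**Corollary.** Let $1<p,q<\infty$ with $\sigma(p),\sigma(q)<k$.

(a) If $(A',a')$ also satisfies (H), then the wave operators $\Omega_\pm\Omega_\pm'^{\,*}$ of the pair $(\mathcal L_{A,a},\mathcal L_{A',a'})$ are bounded on $L^p$ for $\kappa-\nu_1<d/p<d-\kappa+\nu_1'$.

(b) If $\min(d/p',d/q)>\kappa-\nu_1$, then for all bounded Borel $F$,
$$\|F(\mathcal L)\|_{p\to q}\le C\|F(-\Delta)\|_{p\to q}.$$

Part (a) gives the range of exponents in [FSWZZ] and allows the magnetic potential to change. Part (b) transfers Euclidean dispersive, uniform resolvent and Bochner–Riesz estimates. For example, $\|e^{iT\mathcal L}\|_{q'\to q}\lesssim|T|^{-d(1/2-1/q)}$ for all such $q\ge2$. For smooth potentials and $d\ge3$, Jia and Zhang [JZ] had obtained angularly localized dispersive estimates and Strichartz estimates.

The next theorem concerns the operator (1) itself.

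**Theorem 2.** Assume (H), and assume either $A=0$ or $d=2$. For every choice of $(\phi_\alpha)$ there is an ordered orthonormal eigenbasis $(e_\alpha)$ of $\omega$ with the following property. For $1<p<\infty$ with $\sigma(p)<k$, the operator (1) is bounded on $L^p$ if and only if $d/p>\kappa-\nu_1$.

This covers smooth zonal potentials, and in fact needs no symmetry. Some choice of basis is unavoidable: for $d=2$ and $A=0$, $a=0$, sign changes in the trigonometric system already give unbounded operators.

**Theorem 3.**

(a) Let $1<p<\infty$ and $\sigma(p)>k+\frac12$. There is a positive $a\in\Lambda^{k-1}$ of arbitrarily small norm such that, with $A=0$, neither $\Omega_+$ nor $\Omega_-$ is bounded on $L^p$.

(b) Assume (H) and $\Omega_+\ne\Omega_-$. Then no $W_t$ is bounded on $L^1$ or on $L^\infty$.

Thus the full range of $p$ holds for $k\ge(d-1)/2$ and can fail for $k<(d-2)/2$. For odd $d$, the least integer $k$ that works is $(d-1)/2$.

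Two cases are not decided here. One is the window $k\le\sigma(p)\le k+\frac12$. The other is the particular operator (1) when $A\ne0$ and $d\ge3$; there the Corollary supplies bounded intertwiners instead.

### Method

We avoid eigenfunction asymptotics. The scalar Mellin representation used in [FSWZZ, DGZ] is treated as a single operator-valued multiplier. We control it by commutator estimates, in the spirit of Beals's characterization of pseudodifferential operators, and then apply Weis's multiplier theorem.

We write $\|\cdot\|$ for the operator norm on $L^2(S)$, and $\|f\|_{H^s}=\|(1+\mu)^sf\|_2$. The projection onto spherical harmonics of degree $m$ is $\Pi_m$; on its range, $\mu=\mu_m:=m+\kappa$. Fourier transforms are normalized by $f(v)=\int\hat f(\xi)e^{iv\cdot\xi}d\xi$.

## 2. The Mellin symbol

Let $M_T=e^{ir^2/4T}$, and let $D_T$ be the unitary dilation by $2|T|$. Weber's integral [Wa, §13.31] gives, as in [FFFP],
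$$e^{-iT\mathcal L}=M_TD_T\,e^{\mp i\pi(\nu+1)/2}\mathcal H_\nu M_T\qquad(\pm T>0).$$
Therefore $e^{iT\mathcal L}e^{iT\Delta}=M_T^{-1}W_{\pm\pi/2}M_T$. This converges strongly to $W_{\pm\pi/2}$ as $T\to\pm\infty$, so $\Omega_\pm=W_{\pm\pi/2}$.

Put $\mathcal Mf(z)=\int_0^\infty f(r)r^{d/2+z}\,dr/r$ and
$$G_z(x)=2^z\frac{\Gamma((x+1+z)/2)}{\Gamma((x+1-z)/2)},\qquad\text{so that } G_zG_{-z}=1.$$
The formula $\int_0^\infty J_x(u)u^zdu=G_z(x)$ gives $\mathcal M\mathcal H_xf(z)=G_z(x)\mathcal Mf(-z)$ for $z\in i\mathbb R$. Hence, on that line,
$$\mathcal MW_tf(z)=m(z)\mathcal Mf(z),\qquad m(z)=e^{it\nu}G_z(\nu)\,G_{-z}(\mu)e^{-it\mu}. \tag{2}$$

Write $z=\delta+i\tau$, $\zeta=(x+1+i\tau)/2$ and $\psi=\Gamma'/\Gamma$. Set
$$\Theta_z(x)=\partial_z\log G_z(x)=\log2+\tfrac12\psi(\zeta+\tfrac\delta2)+\tfrac12\psi(\bar\zeta-\tfrac\delta2),$$
$$\dot G_z=\partial_zG_z-\log(1+|\tau|)\,G_z .$$
For large $|\zeta|$, Stirling's formula gives $|G_z(x)|\approx|\zeta|^\delta$ and $\Theta_z(x)=\log|2\zeta|+O(|\zeta|^{-1})$. For bounded $\zeta$ we use continuity. Thus, for $x\ge x_0\ge0$ with $x_0+1+\delta>0$,
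$$|G_z(x)|\lesssim(1+x+|\tau|)^\delta,\qquad |\dot G_z(x)|\lesssim(1+x+|\tau|)^\delta\log\Big(1+\frac{1+x}{1+|\tau|}\Big), \tag{3}$$
locally uniformly in $\delta$. We also have
$$\partial_z\big[G_z(x)G_{-z}(y)\big]=\dot G_z(x)G_{-z}(y)-G_z(x)\dot G_{-z}(y). \tag{4}$$

Finally, $G_{i\tau}(x)=e^{i\Phi_\tau(x)}$, where $\Phi_\tau$ is real and $\Phi_\tau'(x)=\operatorname{Im}\psi(\zeta)$. For $\operatorname{Re}\zeta\ge1$ and $j\ge1$ we have $\operatorname{Im}\psi(\zeta)=O(1)$ and $\psi^{(j)}(\zeta)=O(|\zeta|^{-j})$. So for $x\ge2|\delta|+2$ and $j\ge1$,
$$|\partial_x^j\Phi_\tau(x)|\lesssim x^{1-j},\qquad|\partial_x^j\Theta_z(x)|\lesssim(x+|\tau|)^{-j}. \tag{5}$$
For fixed $x,y\ge0$, integrating $\Phi_\tau'$ from $y$ to $x$ gives
$$G_{i\tau}(x)G_{-i\tau}(y)\to e^{\pm i\pi(x-y)/2}\qquad(\tau\to\pm\infty). \tag{6}$$

## 3. Commutator estimates on the sphere

Let $\mathcal F$ be the space of smooth functions on $[0,\infty)$ that are constant on $[0,1/64]$ and vanish on $[64,\infty)$. We use the following standard facts about semiclassical pseudodifferential operators on $S$ [Z, Ch. 14]. They involve only the free operator.

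- Operators in $\Psi_h^0$ are uniformly bounded on $L^2$. Moreover $\Psi_h^m\Psi_h^{m'}\subset\Psi_h^{m+m'}$ and $[\Psi_h^m,\Psi_h^{m'}]\subset h\Psi_h^{m+m'-1}$.
- $(1+h^2\mu^2)^{-1}\in\Psi_h^{-2}$, and $f(h\mu)\in\Psi_h^{-\infty}$ depends continuously on $f\in\mathcal F$.
- Operators in $\Psi_h^{-\infty}$ have kernels of size $O(h^{-n}(1+|\theta-\theta'|/h)^{-N})$ for every $N$.

A *test operator* is a self-adjoint operator $X=e\cdot\theta+Y$ with $e\in\mathbb R^d$, $|e|\le1$ and $Y\in\Psi_h^{-\infty}$.

In this section $0<h\le h_0$, where $h_0\le1/64$ depends only on $d$ and on bounds for the norms in (H). Implicit constants are independent of $h$ and depend on $A,a$ only through such bounds. They are bounded by polynomials in finitely many seminorms of the test operators and of the functions in $\mathcal F$ involved. Each step below preserves this polynomial dependence.

For bounded $T$, put $T(\xi)=e^{i\xi X/h}Te^{-i\xi X/h}$. Let $\|T\|_{X,s}$ be the $\Lambda^s(\mathbb R)$ norm of this operator-valued function. We need four elementary properties.

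**(a)** The norm is submultiplicative up to a constant and invariant under adjoints. Also, $\|T^{-1}\|_{X,s}$ is bounded by a polynomial in $\|T^{-1}\|$ and $\|T\|_{X,s}$.

**(b)** $\|T\|_{X,s+1}\approx\|T\|+\|h^{-1}[X,T]\|_{X,s}$. In particular $\|hT\|_{X,s+1}\lesssim\|T\|_{X,s}$.

**(c)** Suppose $\partial_sV_s=iV_sK_s$ and $V_0=1$, with $K_s$ self-adjoint and norm continuous. Then $\|V_s\|_{X,k}$ is bounded by a polynomial in $|s|\sup_{s'}\|K_{s'}\|_{X,k}$.

Indeed, $V_s$ is unitary, and Duhamel's formula gives, for $s\ge0$,
$$\|V_s(\xi)-V_s(\xi')\|\le\int_0^s\|K_{s'}(\xi)-K_{s'}(\xi')\|\,ds',$$
$$\partial_\xi V_s=i\int_0^sV_{s'}(\partial_\xi K_{s'})V_{s'}^*\,ds'\;V_s.$$
The first formula handles orders at most $1$. The second, with (a), raises the order by one. Negative $s$ is treated in the same way.

**(d)** Let $\mathbf X$ be a tuple of commuting bounded self-adjoint operators. Let $\chi$ be smooth, supported in the open unit ball, and equal to $1$ near $0$. Put
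$$T_R=\int\hat\chi(\xi)e^{i\xi\cdot\mathbf X/R}Te^{-i\xi\cdot\mathbf X/R}d\xi .$$
Then $\|T-T_R\|\lesssim(h/R)^k\sup_{|e|=1}\|T\|_{e\cdot\mathbf X,k}$. This follows from Taylor's formula along rays, since $\hat\chi$ has integral $1$ and vanishing higher moments.

Call an $h$-dependent operator $T$ *regular* if $\|T\|_{X,k}\lesssim1$ for all test operators $X$. Regular operators form an algebra containing $\Psi_h^0$.

**Lemma 1.** For $f\in\mathcal F$, the operators $f(h\nu)$ and $D_f:=h^{-1}(f(h\nu)-f(h\mu))$ are regular.

*Proof.* We first show that multiplication operators satisfy
$$\|u\|_{X,s}\lesssim\|u\|_{\Lambda^s}\qquad(s\ge0). \tag{7}$$
For integer $s$ we use induction, the case $s=0$ being trivial. Extend $u$ to a function in $W^{s,\infty}(\mathbb R^d)$. The kernel of $[X,u]$ is $Y(\theta,\theta')(u(\theta')-u(\theta))$. Taylor's formula and Schur's test give
$$h^{-1}[X,u]=\sum_{1\le|\gamma|<s}\frac{h^{|\gamma|-1}}{\gamma!}(\partial^\gamma u)Y_\gamma+h^{s-1}E,\qquad\|E\|\lesssim\|u\|_{\Lambda^s}.$$
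Here $Y_\gamma$ has kernel $h^{-|\gamma|}(\theta'-\theta)^\gamma Y(\theta,\theta')$. It is a normalized iterated commutator of $Y$ with coordinate functions, so it lies in $\Psi_h^0$.

The induction hypothesis bounds $\|\partial^\gamma u\|_{X,s-|\gamma|}$. By (a) and (b), every term on the right therefore has $\|\cdot\|_{X,s-1}$ norm $O(\|u\|_{\Lambda^s})$. This proves (7) for integers.

For $j<s<j+1$, mollification gives $u=u_0+u_1$ with
$$\|u_0\|_{\Lambda^j}+\epsilon\|u_1\|_{\Lambda^{j+1}}\lesssim\epsilon^{s-j}\|u\|_{\Lambda^s}.$$
Taking $\epsilon=|\xi-\xi'|\le1$ and using the integer cases gives the required Hölder bound.

Now write $\nu^2=\mu^2+Q$, where $Q=-2iA\cdot\nabla_S+b$ and $b=|A|^2-i\operatorname{div}A+a\in\Lambda^{k-1}$. Put $R_0=(1+h^2\mu^2)^{-1}$, $R_1=(1+h^2\nu^2)^{-1}$ and
$$K=hQR_0=-2iA\cdot(h\nabla_SR_0)+(hb)R_0 .$$
By (7) and (b), $K$ is regular. Choose $h_0$ so that $\|hK\|\le1/2$. Then $R_1=R_0(1+hK)^{-1}$ is regular by (a), and $R_1-R_0=-hR_1K$.

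Write $f(u)=g((1+u^2)^{-1})$ with $g\in C_c^\infty(\mathbb R)$. Then
$$D_f=-i\int\hat g(s)\int_0^se^{is'R_1}R_1K\,e^{i(s-s')R_0}\,ds'\,ds .$$
This is regular by (a), (c) and the rapid decay of $\hat g$. Hence so is $f(h\nu)=f(h\mu)+hD_f$. ∎

**Lemma 2.** For $\lambda\ge1$ and $0\le\sigma<k$,
$$\|1_{\mu\ge2\lambda}1_{\nu\le\lambda}\|_{L^2\to H^\sigma}\lesssim\lambda^{\sigma-k-1},\qquad \|1_{\nu\ge2\lambda}1_{\mu\le\lambda}\|\lesssim\lambda^{-k-1},\qquad \|1_{\nu\le\lambda}\|_{L^2\to H^\sigma}\lesssim\lambda^\sigma .$$

*Proof.* First let $\sigma=0$. We may assume $h=1/\lambda\le h_0$. Put $E_\rho=1_{h\mu<\rho}$. Take $f\in\mathcal F$ equal to $1$ on $[0,1.4]$ and to $0$ on $[1.6,\infty)$.

For fixed $1<\rho<\rho'\le2$, choose a real $g\in\mathcal F$ equal to $1$ on $[0,\rho]$ and to $0$ on $[\rho',\infty)$. Apply (d) with $\mathbf X=g(h\mu)$, $T=D_f$ and $R=1$. Since $(1-E_{\rho'})T_RE_\rho=0$, we get
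$$\|(1-E_{\rho'})D_fE_\rho\|\lesssim h^k .$$

Let $F=1_{h\nu\le1}$. For $1.6\le\rho<\rho'\le2$ we have $(1-E_{\rho'})F=h(1-E_{\rho'})D_fF$. Inserting $E_\rho+(1-E_\rho)$ before $F$ gives
$$\|(1-E_{\rho'})F\|\lesssim h^{k+1}+h\|(1-E_\rho)F\|.$$
Let $F'=1_{h\nu\ge2}$. For $1<\rho<\rho'\le1.4$ we have $F'E_\rho=-hF'D_fE_\rho$, and similarly
$$\|F'E_\rho\|\lesssim h^{k+1}+h\|F'E_{\rho'}\|.$$
Iterating each inequality $\lceil k\rceil+1$ times proves the first two bounds for $\sigma=0$.

For $\sigma>0$, sum the first bound over the ranges $2^j\lambda\le\mu<2^{j+1}\lambda$, $j\ge1$. The third bound follows from the first. ∎

Define $N_h(T)=\sup_{|e|=1}\|T\|_{e\cdot\theta,k}$.

**Lemma 3.** Let $T$ be regular, and let $\varphi\in\mathcal F$ be real and supported in $[1/32,32]$. Then
$$N_h\big(e^{i\varphi(h\nu)/h}\,T\,e^{-i\varphi(h\mu)/h}\big)\lesssim1 .$$

*Proof.* Put $E_s=e^{is\varphi(h\mu)/h}$ and $\ell=e\cdot\theta$. We claim that $E_{-s}\ell E_s$ is a test operator, uniformly for $0\le s\le1$. This is a case of Egorov's theorem, and on the sphere it can be checked directly.

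Multiplication by $\ell$ changes the degree of a spherical harmonic by $\pm1$. The first-order differential operator $Z=[\mu^2,\ell]-\ell$ satisfies $\Pi_{m\pm1}Z\Pi_m=\pm2\mu_m\Pi_{m\pm1}\ell\Pi_m$. So for $\mu_m>0$,
$$\Pi_{m\pm1}\ell\Pi_m=\tfrac12\big(\ell\pm Z/(2\mu_m)\big)\Pi_m .$$
Extend $\varphi$ by zero and put $c_\pm(u)=e^{is(\varphi(u)-\varphi(u\pm h))/h}-1$ and $\tilde c_\pm(u)=c_\pm(u)/(2u)$. These functions are bounded in $\mathcal F$, and
$$E_{-s}\ell E_s=\ell+\tfrac12\sum_\pm\big(\ell\,c_\pm(h\mu)\pm hZ\,\tilde c_\pm(h\mu)\big).$$
This proves the claim.

Since $\|E_sTE_{-s}\|_{\ell,k}=\|T\|_{E_{-s}\ell E_s,k}$, we have $N_h(E_sTE_{-s})\lesssim1$ for every regular $T$.

The operator $V_s=e^{is\varphi(h\nu)/h}E_{-s}$ solves $\partial_sV_s=iV_s(E_sD_\varphi E_{-s})$. By Lemma 1 and (c), $N_h(V_1)\lesssim1$. The operator in the statement is $V_1(E_1TE_{-1})$, so (a) finishes the proof. ∎

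## 4. From commutators to square functions

A family of operators on $L^p(S)$ is *R-bounded* if
$$\Big\|\Big(\sum_i|T_if_i|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p$$
for all finite selections $T_i$ from the family.

We use Weis's theorem [We, Theorem 3.4] in the following form. Let $1<p<\infty$, and let $M$ be a $C^1$ function on $\mathbb R$ with values in the bounded operators on $L^p(S)$. If $\{M(\tau)\}$ and $\{\tau M'(\tau)\}$ are R-bounded, then $M$ is a Fourier multiplier on $L^p(\mathbb R;L^p(S))$, with norm controlled by the two R-bounds.

Fix a smooth $0\le\eta\le1$, supported in $[1/32,32]$ and equal to $1$ on $[1/16,16]$. Put $P_l=\eta(2^{-l}\mu)$.

**Lemma 4.** Let $1<p<\infty$ and $\sigma(p)<k$. The set of all finite sums $\sum_{l\ge0}P_l^2T_lP_l^2$ with $N_{2^{-l}}(T_l)\le1$ is R-bounded on $L^p(S)$.

*Proof.* We use the Littlewood–Paley inequality $\|(\sum_l|P_lf|^2)^{1/2}\|_p\lesssim\|f\|_p$, which follows from [So, Theorem 5.3.1]. We also use its dual and the $\ell^2$-valued extensions of both. They reduce the lemma to R-boundedness of the family of operators $P_lTP_l$ with $h=2^{-l}$ and $N_h(T)\le1$. This is trivial for $p=2$, and by duality we may assume $p>2$.

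Since $n/(p/2)'=2\sigma(p)<2k$, we can choose $1\le q<(p/2)'$ with $n/q<2k$. Let $M$ be the Hardy–Littlewood maximal operator on $S$. For $w\ge0$, put $M_qw=(M(w^q))^{1/q}$ and
$$w_h(\theta)=\int_Sh^{-n}(1+|\theta-\theta'|/h)^{-n-1}w(\theta')\,d\theta'\lesssim Mw(\theta).$$
The kernel bound for $P_l$ gives $\int|P_lf|^2w\lesssim\int|f|^2w_h$. If $R\ge h$ and $|\theta-\theta_0|\le3R$, then Hölder's inequality gives
$$w_h(\theta)^q\lesssim(w^q)_h(\theta)\lesssim(R/h)^n(w^q)_R(\theta_0)\lesssim(R/h)^nM_qw(\theta_0)^q. \tag{8}$$

Apply (d) with $\mathbf X=\theta$ and $R=2^jh$, $j\ge0$, and take successive differences. This gives $T=\sum_{j\ge0}T^j$, where $\|T^j\|\lesssim2^{-kj}$ and the kernel of $T^j$ is supported in $|\theta-\theta'|\le R=2^jh$.

Partition $S$ into sets $B$ of diameter at most $2R$ whose $R$-neighbourhoods $B^*$ have bounded overlap. By (8),
$$\int|T^jf|^2w_h\le\|T^j\|^2\sum_B\sup_Bw_h\int_{B^*}|f|^2\lesssim2^{j(n/q-2k)}\int|f|^2M_qw .$$
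Summing in $j$ by the triangle inequality, we obtain
$$\int|P_lTP_lf|^2w\lesssim\int|f|^2\,MM_qw .$$
The operator $MM_q$ is bounded on $L^{(p/2)'}$. Duality between $L^{p/2}$ and $L^{(p/2)'}$ now gives the square function inequality. ∎

## 5. Proof of Theorem 1

Fix a real $\chi\in\mathcal F$ equal to $1$ on $[0,1]$ and supported in $[0,2]$. Put $\beta_0=\chi$ and $\beta_j(x)=\chi(2^{-j}x)-\chi(2^{1-j}x)$ for $j\ge1$. With $m$ as in (2), define
$$m_{jl}(z)=\beta_j(\nu)m(z)\beta_l(\mu),\qquad m^J=\sum_{j,l\le J}m_{jl}.$$
Each $m^J$ is a finite sum of fixed finite-rank operators times functions $G_z(x)G_{-z}(y)$. By (3), it is holomorphic in the strip $-1-\nu_1<\operatorname{Re}z<d/2$ and bounded on closed substrips.

**Proposition 5.** Let $1<p<\infty$ and $\sigma=\sigma(p)<k$. Let $\delta\in\{0,\,d/p-d/2\}$ satisfy $\delta>-1-\nu_1$. Then the family
$$\{m^J(\delta+i\tau),\ \tau\partial_\tau m^J(\delta+i\tau):\ \tau\in\mathbb R,\ J\ge0\}$$
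is R-bounded on $L^p(S)$, with bound at most $C(1+|t|)^N$.

*Proof.* Let $|T|_*$ be the norm $L^2\to H^\sigma$ if $p\ge2$, and the norm $H^{-\sigma}\to L^2$ if $p<2$. Any family bounded in $|\cdot|_*$ is R-bounded on $L^p(S)$. Indeed, by the Hölder and Sobolev embeddings it factors through a bounded family of operators between Hilbert spaces.

Fix a large $l_0$, independent of $t$. Call $(j,l)$ *near* if $|j-l|\le2$ and $l\ge l_0$, and *far* otherwise.

*Far pairs.* Let $L=\max(j,l)$ and $w_j=2^j+|\tau|$. By Lemma 2,
$$\|1_{\operatorname{supp}\beta_j}(\nu)\,1_{\operatorname{supp}\beta_l}(\mu)\|\lesssim2^{-(k+1)L}.$$
So (3) and (4) give
$$\|m_{jl}\|+\|\tau\partial_\tau m_{jl}\|\lesssim2^{-(k+1)L}\Big(\frac{w_j}{w_l}\Big)^\delta\Big[1+|\tau|\log\Big(1+\frac{2^L}{1+|\tau|}\Big)\Big].$$
Put $w=\min(w_j,w_l)\ge1+|\tau|$ and $u=2^L/w\le2^{|j-l|}$. The function $v\mapsto v\log(1+2^L/v)$ is increasing. Hence the bracket is
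$$\lesssim w\log(1+u)\lesssim(1+L)2^L(1+u)^{-1}.$$
Therefore
$$\|m_{jl}\|+\|\tau\partial_\tau m_{jl}\|\lesssim(1+L)2^{-kL}(w_j/w_l)^\delta(1+u)^{-1}. \tag{9}$$

Suppose $p\ge2$, so that $-\sigma-1\le\delta\le0$. By Lemma 2, passing to $|\cdot|_*$ costs a factor $2^{\sigma j}$.

- If $j\ge l$, then $(w_j/w_l)^\delta\le1$.
- If $j<l$, then $w_l/w_j\le1+u$, so $(w_j/w_l)^\delta(1+u)^{-1}\lesssim2^{\sigma(l-j)}$.

In both cases
$$|m_{jl}|_*+|\tau\partial_\tau m_{jl}|_*\lesssim(1+L)2^{(\sigma-k)L}.$$
For $p<2$ we have $0\le\delta\le\sigma+1$ and the cost is $2^{\sigma l}$, so the same bound holds with the roles of $j$ and $l$ exchanged. The bound is summable in $(j,l)$.

*Near pairs.* Put $h=2^{-l}$ and, for $u\in[1/32,32]$,
$$\varphi(u)=\eta(u)\big[tu+h\Phi_\tau(u/h)-h\Phi_\tau(1/h)\big],$$
$$g(u)=\int_0^\delta\big[\Theta_{v+i\tau}(u/h)-\Theta_{v+i\tau}(1/h)\big]dv,$$
$$q(u)=\eta(u)\,h\tau\big[\Theta_z(u/h)-\Theta_z(1/h)\big].$$
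By (5), the functions $g,q$ and all their derivatives are $O(1)$, while $\varphi$ and its derivatives are $O(1+|t|)$. These bounds are uniform in $\tau$ and $h$.

For $hx\in[1/16,16]$ we have
$$e^{itx}G_z(x)=G_z(1/h)\,e^{i\varphi(hx)/h}e^{g(hx)}.$$
Set $f_1(u)=\beta_j(u/h)e^{g(u)}$ and $f_2(u)=\beta_l(u/h)e^{-g(u)}$. Using $G_{-z}=1/G_z$ and $\partial_\tau G_z=i\Theta_zG_z$, we get
$$m_{jl}=e^{i\varphi(h\nu)/h}\,f_1(h\nu)f_2(h\mu)\,e^{-i\varphi(h\mu)/h},$$
$$\tau\partial_\tau m_{jl}=i\,e^{i\varphi(h\nu)/h}\,f_1(h\nu)D_qf_2(h\mu)\,e^{-i\varphi(h\mu)/h}.$$
Let $T$ be either operator. By Lemmas 1 and 3, $N_h(T)\le C(1+|t|)^N$.

We also have $T=1_{[1/8,8]}(h\nu)\,T\,1_{[1/2,2]}(h\mu)$. Hence
$$T=P_l^2TP_l^2+(1-P_l^2)T.$$
Lemma 4 handles the sum of the first terms over near pairs. Lemma 2 gives $|(1-P_l^2)T|_*\lesssim h^{k+1-\sigma}\|T\|$, which is summable over near pairs. ∎

Since $G_0=1$, taking $z=0$ and $J\to\infty$ gives
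$$\|e^{it\nu}e^{-it\mu}\|_{L^p(S)\to L^p(S)}\le C(1+|t|)^N\qquad(1<p<\infty,\ \sigma(p)<k). \tag{10}$$

**Statement 1 implies statement 2.** Put $\delta=d/p-d/2$. Statement 1 and $p>1$ say exactly that $-1-\nu_1<\delta<d/2$.

Let $W^J=\chi(2^{-J}\nu)W_t\chi(2^{-J}\mu)$ and $f\in C_c^\infty(\mathbb R^d\setminus0)$. The function $\mathcal Mf$ is entire and decays rapidly in vertical strips. We may therefore shift the contour in the Mellin inversion formula:
$$r^{d/p}W^Jf(r\,\cdot)=\frac1{2\pi}\int r^{-i\tau}m^J(\delta+i\tau)\mathcal Mf(\delta+i\tau)\,d\tau .$$
The map $f\mapsto e^{dv/p}f(e^v\theta)$ is an isometry from $L^p(\mathbb R^d)$ onto $L^p(\mathbb R;L^p(S))$. The Fourier transform of this function in $v$ is $\mathcal Mf(\delta+i\tau)$, up to normalization and reflection.

Proposition 5 and Weis's theorem give $\|W^Jf\|_p\le C(1+|t|)^N\|f\|_p$. Since $W^Jf\to W_tf$ in $L^2$, Fatou's lemma and density give statement 2.

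**Statement 2 implies statement 3.** This is immediate.

**Statement 3 implies statement 1.** Statement 1 is automatic for $p\le2$. If $p>2$, then $e^{-\mathcal L}=We^\Delta W^*$ maps $L^2$ into $L^p$.

The function $g=r^{\nu_1-\kappa}e^{-r^2/4}\phi_1$ is in $L^2$. The identity
$$\mathcal H_x[r^{x-\kappa}e^{-br^2}]=(2b)^{-x-1}r^{x-\kappa}e^{-r^2/4b}$$
gives $e^{-\mathcal L}g=2^{-1-\nu_1}r^{\nu_1-\kappa}e^{-r^2/8}\phi_1$. This lies in $L^p$ only if $d/p>\kappa-\nu_1$. ∎

**Remark.** For smooth $A,a$, the exponent $k$ in (9) is arbitrary, so Proposition 5 holds for all $\delta\in(-1-\nu_1,d/2)$. Thus $W_t$ is bounded on $L^p(r^\beta dx)$ whenever $1<p<\infty$ and $\kappa-\nu_1<(d+\beta)/p<d$. For the Aharonov–Bohm field this is the sharp range found in [DGZ].

## 6. Proof of Theorem 2

We match spectral clusters by the Sz.-Nagy–Kato unitary between nearby projections. We then express the result as an average of the operators $W_t$.

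**Clusters.** The distinct eigenvalues $y_1<y_2<\cdots$ of $\omega$ satisfy $y_{m+1}-y_m\ge4c$ for some $c>0$. Indeed, for $A=0$ they lie in $\kappa+\mathbb Z$. For $d=2$, a gauge transformation shows that they are the numbers $|j+\tilde A|$, $j\in\mathbb Z$, where $\tilde A$ is the flux.

Since $\nu^2=\omega^2+a$, the min–max principle gives $|\nu_\alpha^2-\omega_\alpha^2|\le\|a\|_\infty$.

Let $\Pi_m^0$ be the eigenprojection of $\omega$ at $y_m$. Let $\Pi_m^1$ be the projection onto the span of $\{\phi_\alpha:\omega_\alpha=y_m\}$. These projections have equal rank, and $\|(\omega^2-y_m^2)\Pi_m^1\|\le2\|a\|_\infty$. Hence, for large $m$,
$$\|(1-\Pi_m^1)\Pi_m^0\|=\|(1-\Pi_m^0)\Pi_m^1\|\le\frac{\|a\|_\infty}{2cy_m}\to0 .$$
Choose $m_0$ so that these norms are at most $1/2$ for $m\ge m_0$, and so that $|\nu_\alpha-\omega_\alpha|\le c$ when $\omega_\alpha\ge y_{m_0}$.

**The basis.** Put
$$\Pi^i=\sum_{m\ge m_0}\Pi_m^i,\qquad Z=\sum_{m\ge m_0}\Pi_m^1\Pi_m^0,\qquad B=\Pi^0-Z^*Z .$$
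Then $B$ is compact, commutes with $\omega$, and satisfies $0\le B\le1/4$.

Let $U_0$ map $\operatorname{ran}\Pi_m^0$ unitarily onto $\operatorname{ran}\Pi_m^1$ for each $m<m_0$, and let it vanish on $\operatorname{ran}\Pi^0$. Then
$$U=Z(1-B)^{-1/2}+U_0$$
maps every $\operatorname{ran}\Pi_m^0$ unitarily onto $\operatorname{ran}\Pi_m^1$. So $e_\alpha=U^*\phi_\alpha$ is an ordered orthonormal eigenbasis of $\omega$. For this basis, the operator (1) is
$$W=\mathcal H_\nu U\mathcal H_\omega=(\mathcal H_\nu Z\mathcal H_\omega)(1-B)^{-1/2}+\mathcal H_\nu U_0\mathcal H_\omega. \tag{11}$$

**Sufficiency.** Assume $d/p>\kappa-\nu_1$. Take $\rho\in C_c^\infty(-2c,2c)$ equal to $1$ on $[-c,c]$. Comparing matrix elements gives
$$Z=\Pi^1\int\hat\rho(t)e^{it\nu}e^{-it\omega}dt\;\Pi^0,\qquad \mathcal H_\nu Z\mathcal H_\omega=\Pi^1\int\hat\rho(t)W_t(W_t^0)^*dt\;\Pi^0, \tag{12}$$
where $W_t^0$ is the operator $W_t$ for the potentials $(A,0)$.

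The operators $1-\Pi^i$ have finite rank and bounded kernels. Since $\omega\ge\kappa$, Theorem 1 bounds both $W_t^0$ and its adjoint on $L^p$. By (12) and the polynomial bounds in $t$, $\mathcal H_\nu Z\mathcal H_\omega$ is bounded on $L^p$.

By (10) and (12), $Z$, $Z^*$ and $B$ are bounded on $L^q(S)$ whenever $1<q<\infty$ and $\sigma(q)<k$. To bound $(1-B)^{-1/2}$ on $L^p(S)$ we may assume $p>2$, by duality. Choose such a $q>p$.

An operator that is compact on $L^2$ and bounded on $L^q$ is compact on $L^p$ [Kr]. So the nonzero spectrum of $B$ on $L^p$ consists of eigenvalues. These lie in $[0,1/4]$, because $L^p\subset L^2$. Thus the binomial series for $(1-B)^{-1/2}$ converges in operator norm on $L^p(S)$.

The last term of (11) is a finite sum of bounded rank-one angular operators tensored with operators $\mathcal H_x\mathcal H_y$, where $x\ge\nu_1$ and $y\ge\kappa$. These are bounded on $L^p$ by (3), (4), the contour shift of §5 and the scalar Mikhlin theorem.

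**Necessity.** If $W$ is bounded on $L^p$, then $WW_0^0$ satisfies statement 3 of Theorem 1. ∎

## 7. Proof of Theorem 3

### Part (a)

As in the counterexamples of [GV, EGG] for compactly supported potentials, the obstruction comes from the term linear in the potential. Write $\nu_a=(\mu^2+a)^{1/2}$ and $E_a=e^{2\pi i(\nu_a-\kappa)}-1$.

*Step 1: reduction to the sphere.* By (2) and (6), $r^{i\tau}\Omega_\pm r^{-i\tau}$ converges weakly to the angular operator $e^{\pm i\pi\nu_a}e^{\mp i\pi\mu}$ as $\tau\to\pm\infty$. The operator $e^{i\pi\mu}$ is a constant times the antipodal map. Also, $\nu_a$ commutes with complex conjugation.

So if either $\Omega_+$ or $\Omega_-$ is bounded on $L^p$, then $E_a$ is bounded on both $L^p(S)$ and $L^{p'}(S)$. It therefore suffices to take $p<2$ and to find $a$ in
$$\mathcal O=\{a\text{ real}:\|a-\epsilon\|_{\Lambda^{k-1}}<\epsilon/2\}$$
with $E_a$ unbounded on $L^p(S)$. Here $\epsilon>0$ is any sufficiently small number.

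Suppose there is no such $a$. The map $a\mapsto E_a$ is strongly continuous on $L^2$, so the sets $\{a:\|E_a\|_{p\to p}\le M\}$ are closed in $\mathcal O$. By Baire's theorem, $\|E_a\|_{p\to p}\le M$ for some $M$ and all $a$ in some ball $\mathcal B\subset\mathcal O$. Let $a_0$ be its centre.

*Step 2: test functions.* Let $Z_m$ be the kernel of $\Pi_m$ with one point fixed at the north pole. Darboux's asymptotic formula [Sz, Theorem 8.21.8] gives $\|Z_m\|_1\gtrsim m^{(n-1)/2}$.

Fix a nonzero $0\le\beta\in C_c^\infty(1,2)$. For large $\lambda$, put $f=\sum_m\beta(\mu_m/\lambda)Z_m$. The kernel bound of §3 gives
$$\|f\|_2\lesssim\lambda^{n/2},\qquad\|f\|_p\lesssim\lambda^{n/2-\sigma(p)}.$$

Let $Y_m$ be independent real Gaussian spherical harmonics of degree $m$, with rotation-invariant law and $\mathbb E\,Y_m(\theta)^2=1$. Put
$$g=\lambda^{-1/2}\sum_{\lambda\le\mu_m\le2\lambda}Y_m,\qquad u=\sum_m\frac\lambda{\mu_m}(\Pi_mf)(\Pi_mg).$$
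Then $\mathbb E\|g\|_{p'}\lesssim1$. Each $u(\theta)$ is Gaussian, so Minkowski's inequality gives
$$\mathbb E\|u\|_1\gtrsim\lambda^{-1/2}\Big(\sum_m\beta(\mu_m/\lambda)^2\|Z_m\|_1^2\Big)^{1/2}\gtrsim\lambda^{(n-1)/2}.$$
We can therefore choose a realization and rescale it so that $\|g\|_{p'}=1$ and $\|u\|_1\gtrsim\lambda^{(n-1)/2}$. In particular $\|g\|_2\lesssim1$.

The function $u$ has spectrum in $\mu\le4\lambda$. With $\chi$ as in §5, put $b=\chi(\mu/4\lambda)\operatorname{sgn}u$. Then $\int bu=\|u\|_1$ and $\|b\|_\infty\lesssim1$, and Bernstein's inequality gives $\|b\|_{\Lambda^{k-1}}\lesssim\lambda^{k-1}$.

Set $a'=\epsilon'\lambda^{1-k}b$. For a small $\epsilon'>0$ independent of $\lambda$, we have $a_0+a'\in\mathcal B$.

*Step 3: linearization.* Let $F(v)=(e^{2\pi i(\sqrt v-\kappa)}-1)\eta(\sqrt v/\lambda)$. By Lemma 2, uniformly for $a\in\mathcal O$,
$$\|E_af-F(\mu^2+a)f\|_2\lesssim\lambda^{-k-1}\|f\|_2 .$$
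We have $|F^{(j)}|\lesssim\lambda^{-j}$, and the support of $F$ has length $O(\lambda^2)$. Hence
$$\int s^2|\hat F(s)|\,ds\lesssim\|F''\|_2^{1/2}\|F'''\|_2^{1/2}\lesssim\lambda^{-3/2}.$$
Applying Duhamel's formula twice gives, in operator norm,
$$e^{is(\mu^2+a_0+a')}-e^{is(\mu^2+a_0)}=i\int_0^se^{is'\mu^2}a'e^{i(s-s')\mu^2}ds'+O(\epsilon s^2\|a'\|_\infty).$$

Integrate this against $\hat F$. The $(m,m')$ block of the main term is $\Pi_ma'\Pi_{m'}$ times the divided difference of $F$ at $\mu_m^2,\mu_{m'}^2$. Since $F(\mu_m^2)=0$ for all $m$, only diagonal blocks remain. On the spectrum of $f$ we have $F'(\mu_m^2)=\pi i/\mu_m$. Therefore
$$\langle(E_{a_0+a'}-E_{a_0})f,g\rangle=\frac{\pi i}\lambda\int a'u+O\big(\epsilon\epsilon'\lambda^{(n-1)/2-k}\big)+O\big(\lambda^{n/2-k-1}\big).$$

The first term has modulus $\gtrsim\epsilon'\lambda^{(n-1)/2-k}$. All these constants are independent of $\epsilon\le1$ and $\epsilon'$. So the first term dominates if $\epsilon$ is small and $\lambda$ is large.

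The left side is $O(M\lambda^{n/2-\sigma(p)})$. Letting $\lambda\to\infty$ gives $\sigma(p)\le k+\frac12$, a contradiction. ∎

### Part (b)

The condition $\Omega_+\ne\Omega_-$ means $e^{i\pi\nu}\ne e^{i\pi\mu}$. So there are eigenfunctions $\nu\phi=x\phi$ and $\mu e=ye$ with $\langle e,\phi\rangle\ne0$ and $x-y\notin2\mathbb Z$.

Suppose $W_t$ is bounded on $L^p$, with $p\in\{1,\infty\}$. Apply it to $f(r)e(\theta)$ and pair with $\phi$. This shows that $\mathcal H_x\mathcal H_y$ is bounded on $L^p(r^{d-1}dr)$.

In the variable $v=\log r$, this says that the Fourier multiplier $b(\tau)=G_{i\tau}(x)G_{-i\tau}(y)$ is bounded for the norm $\|e^{\delta v}u\|_{L^p(dv)}$, where $\delta=d/p-d/2$. By scaling, $b(\tau/\epsilon)$ is bounded for the norm $\|e^{\epsilon\delta v}u\|_p$, uniformly in $\epsilon>0$.

By (6), as $\epsilon\to0$ these multipliers converge strongly on $L^2$ to
$$\cos\tfrac{\pi(x-y)}2+i\sin\tfrac{\pi(x-y)}2\operatorname{sgn}\tau .$$
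The sine is nonzero. Fatou's lemma then shows that the Hilbert transform is $L^p$-bounded on $C_c^\infty(\mathbb R)$. This is false for $p=1$ and for $p=\infty$. ∎
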